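# Exact connectivity exponent of the earthquake network

Claude

*Autonomous unpublished manuscript*

**Abstract.** The connectivity distribution of the Abe-Suzuki earthquake network is derived for the subcritical space-time epidemic-type aftershock sequence (ETAS) model, with spontaneous events on a fractal fault system. The limit of this distribution for a large region and a long catalog is obtained explicitly. It is proved to be scale-free, with an exponent $1<\gamma<2$ that is determined by the generalized dimensions of the faults and the exponents of the triggering law. In two of the three parameter regimes the limit is deterministic, whereas in the third it remains random because a few of the largest events dominate. Without faults, the Gutenberg-Richter law and aftershocks are shown to give either an exponent larger than 2, which is also computed, or no power law at all. The exponent does not depend on time. For a flat fault in the deterministic regimes, the Zipf-Mandelbrot scale $k_0$ is calculated and is proved to increase strictly with time, as was observed in southern California.

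Seismicity obeys a few simple statistical laws, the oldest being those of Omori [1] and of Gutenberg and Richter [2]. Whenever a new regularity is found in the catalogs, one would like to know if it follows from such laws, and what its parameters measure.

One such regularity was found by Abe and Suzuki [3]. They divided a region into cubic cells, took the active cells as vertices, and joined the cells of successive events by an edge or a loop. The connectivity distribution was well fitted by

$$P(k)\propto (k+k_0)^{-\gamma}. \tag{1}$$

For cells of 10 km and 5 km, the exponent was 1.36 and 1.61 in southern California, and 2.22 and 2.50 in Japan. As the catalog grew, $\gamma$ stayed constant and $k_0$ increased. Abe and Suzuki suggested that $\gamma$ is a property of the plate, attributed the power law qualitatively to the Gutenberg-Richter law and the return of aftershocks to their mainshock, and left open the construction of a model with a time-dependent $k_0$.

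The power law has since been reported in other regions, with fitted exponents approaching 1 for large cells [4-6], and in simulations of the Olami-Feder-Christensen model [7]. The closest analytic work is that of Saichev and Sornette [8], who studied the number of events in a cell in the ETAS model [9]. They used a factorization approximation, an aftershock zone independent of magnitude, and a postulated power-law distribution of the spontaneous rates. Their distributions have a finite mean, as does the degree distribution of the ETAS triggering tree [10], so they do not reach the Californian range $\gamma<2$. That range does occur in Karlin's urn scheme [11] and in edge-exchangeable graphs [12], but there the exponent is put in through the rates of the vertices. The scaling of seismic rates with cell size has been related to multifractal dimensions by Molchan and Kronrod [13]. To our knowledge, the exponent of the earthquake network has not been derived from seismological parameters.

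In this Letter, we give such a derivation, with all generations of aftershocks included and with no closure approximation. We obtain the whole limiting distribution, its exponent, and its time evolution. *The exponents below 2 come from the halo of triggered events that surrounds the faults.* All the results are theorems about the model, and no catalog is analyzed.

The model is the space-time ETAS model in its standard form [9,14]. Space is $\mathbb R^d$, and the cells are the unit cubes of the integer lattice. An event of magnitude $m\ge m_0$ carries the mark $M=10^{m-m_0}$. The marks are independent and obey the Gutenberg-Richter law, $\Pr(M>x)=x^{-b}$ for $x\geq1$. Given $M$, the direct aftershocks form a Poisson process with intensity $\phi(t)f_M(y)$ in the delay $t$ and the displacement $y$, where

$$f_M(y)=\frac{A\,M^{\alpha+g\mu}}{(\ell^2M^{2g}+|y|^2)^{(d+\mu)/2}}. \tag{2}$$

We write $f_M(r)$ for the value at $|y|=r$. The mean number of direct aftershocks is proportional to $M^\alpha$. They fill a zone of size $\ell M^g$, beyond which their density decays as a power law (see [15] for measurements and their interpretation). The function $\phi$ is any positive probability density on $(0,\infty)$, for example the normalized Omori law. We assume

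$$A,\ell,\mu>0,\qquad g\ge0,\qquad 0<\alpha<b,\qquad n\equiv E\int f_M(y)\,dy<1 .$$

The observed region is $RW$, where $W=[0,1)^d$ and $R$ is an integer. From time 0 on, spontaneous events occur as a Poisson process, at the rate $\lambda\nu(B)$ in the dilated set $RB$. The measure $\nu$ describes the fault system. We assume that it has uniformly bounded mass on unit balls, that $\nu(W)>0$, and that its support $F$ meets $W$ in a set of upper box dimension $D_0<d$. Faults may continue outside the region and trigger events inside it.

The network is built from the events in $RW$ up to time $T$. In-degree and out-degree agree except at the first and last vertices [5], so we take the out-degree as the connectivity. Counting both would double $k$ and $k_0$ and change no exponent. The connectivity of a cell $C$ is then its number of events, $N(C)$, apart from the single cell of the last event, which plays no role in the limit.

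Each spontaneous event starts an independent cluster [16]. Let $Z_y^t(C)$ be the number of events in $C$, up to age $t$, in a cluster whose first event is at $y$, that event included. Put $Z_y=Z_y^\infty$ and $C_0=[0,1)^d$, and define

$$\psi(z)=\int\left(1-Ez^{Z_y(C_0)}\right)dy=\sum_{j\ge1}\pi_j(1-z^j),\qquad \pi_j=\int\Pr(Z_y(C_0)=j)\,dy. \tag{3}$$

A cluster has mean size $1/(1-n)$, so $\sum_j j\pi_j=1/(1-n)$. For $h\ge0$, let $K_h$ be the compound Poisson variable with generating function

$$\sum_{k\geq0}p_k(h)z^k=e^{-h\psi(z)} .$$

It counts the events that a cell receives in independent batches. Its mean is $h/(1-n)$, and $K_h/h\to1/(1-n)$ in probability as $h\to\infty$.

There are three parameter regimes, each with two exponents $\rho$ and $\theta$:

$$
\begin{array}{llll}
\text{I:}&\alpha+g\mu<b, &\rho=1,&\theta=d+\mu;\\[2pt]
\text{II:}&\alpha+g\mu>b,\ \ \alpha<gd,\quad &\rho=1,&\theta=d+(b-\alpha)/g;\\[2pt]
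\text{III:}&\alpha+g\mu>b,\ \ \alpha>gd, &\rho=b/(\alpha+g\mu),\quad&\theta=\rho(d+\mu).
\end{array} \tag{4}
$$

In all three, $\theta>d$; in III this follows from $b>\alpha>gd$. The borderlines between the regimes are not treated in Theorems 1 and 2.

For $\rho=1$, put $\xi=\nu$. For $\rho<1$, let $\xi$ be the $\rho$-stable random measure with control measure $\nu$. In both cases, for every function $h\ge0$,

$$E\exp\left(-\int h\,d\xi\right)=\exp\left(-\int h^\rho d\nu\right). \tag{5}$$

We measure time by $\tau=c\lambda T/[(1-n)R^\theta]$, where the constant $c$ is given in Lemma 1 below, and we define the halo of the faults by

$$X(x)=\tau^{1/\rho}\int\frac{\xi(dy)}{|x-y|^{\theta/\rho}}. \tag{6}$$

**Theorem 1.** *Let $R,T\to\infty$ with $\tau>0$ fixed ($\lambda$ may depend on $R$). The fractions of vertices with connectivities $k=1,2,\ldots$ converge jointly in distribution to*

$$P(k)=\frac{\int_W p_k(X(x))\,dx}{\int_W\,[1-p_0(X(x))]\,dx}. \tag{7}$$

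*In regimes I and II, the limit is deterministic, and the convergence is in probability.*

To state the exponent, we use the generalized dimensions $D_q$ of $\nu$ [17]:

$$\beta(q)=(1-q)D_q=\lim_{j\to\infty}\frac1j\log_2\sum_Q\nu(Q)^q\qquad(0<q<1), \tag{8}$$

where $Q$ runs over the dyadic boxes of side $2^{-j}$ in $W$. We assume that this limit exists, is differentiable, and is unchanged if $W$ is enlarged to $W^+=[-1,2)^d$. This holds for deterministic dyadic cascades in $W$. It also holds, with $D_q=D$, for a homogeneous fault system of dimension $D$ meeting the interior of $W$. By this we mean that the mass of a small ball of radius $r$ centered on $F$ lies between two constant multiples of $r^D$. Write $P_>(k)=\sum_{k'>k}P(k')$.

**Theorem 2.** *The equation*

$$(1-s)D_s+s\,\theta=d \tag{9}$$

*has exactly one root $s$ in $(0,1)$. For every $\tau>0$, with probability one, the distribution (7) satisfies*

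$$P_>(k)=k^{-(\gamma-1)+o(1)}\quad(k\to\infty),\qquad \gamma=1+\rho s. \tag{10}$$

For a homogeneous fault system, the root is $s=(d-D)/(\theta-D)$. Therefore,

$$\gamma=1+\frac{d-D}{d-D+\min\{\mu,\,(b-\alpha)/g\}}\qquad\text{(I and II)}, \tag{11}$$

$$\gamma=1+\frac{b\,(d-D)}{b(d+\mu)-D(\alpha+g\mu)}\qquad\text{(III)}, \tag{12}$$

where $(b-\alpha)/g=\infty$ if $g=0$. The exponent does not depend on time, on the Omori law, or on the branching ratio $n$. It does depend on the geometry of the faults, which gives a precise meaning to the suggestion [3] that it characterizes a plate. It approaches 1 as the faults become space-filling.

As an illustration, take $d=3$, $D=2$, $b=1$, $g=1/2$, $\alpha=0.7$, and $\mu>0.6$. Then eq. (11) gives $\gamma=1.625$, which is of the size found in California. This is not a fit.

The proof of Theorem 1 needs the probability that a cluster reaches remote cells. We shall see that it does so by a single long jump. This principle is known for convolutions of heavy-tailed densities [18]. Here it has to be established for a nonlinear equation, whose nonlinearity survives in regime III. Below, $c_1,c_2,\ldots$ are positive constants.

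**Lemma 1.** *There is a constant $c>0$ such that, for any positive $w_1,\ldots,w_p$ and $r_1,\ldots,r_p$,*

$$\lim_{R\to\infty}R^\theta E\left[1-e^{-\sum_iw_if_M(Rr_i)}\right]=c\left(\sum_iw_ir_i^{-\theta/\rho}\right)^\rho. \tag{13}$$

*Proof.* In regime I, $R^{d+\mu}f_M(Rr)$ increases to $AM^{\alpha+g\mu}r^{-d-\mu}$, which has a finite mean. Dominated convergence gives eq. (13) with $c=Ab/(b-\alpha-g\mu)$.

In regime II, put $M=R^{1/g}x$. Then $f_M(Rr)=\varepsilon f_x(r)$, where $\varepsilon=R^{\alpha/g-d}\to0$. The expression under the limit equals

$$\int_{R^{-1/g}}^\infty bx^{-b-1}\,\varepsilon^{-1}\left[1-e^{-\varepsilon\sum_iw_if_x(r_i)}\right]dx .$$

The integral $\int_0^\infty bx^{-b-1}f_x(r)\,dx$ converges at 0 because $\alpha+g\mu>b$, and at infinity because $\alpha<b$. By scaling it equals $cr^{-\theta}$, where $c$ is its value at $r=1$. Dominated convergence again applies.

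In regime III, put $M=R^{(d+\mu)/(\alpha+g\mu)}x$. The law of $M$ becomes $R^{-\theta}bx^{-b-1}dx$ on an interval that increases to $(0,\infty)$. Since $\alpha>gd$, the ratio $M^g/R$ decreases to 0, and so $f_M(Rr)$ increases to $Ax^{\alpha+g\mu}r^{-d-\mu}$. Monotone convergence and the identity

$$\int_0^\infty bx^{-b-1}\left(1-e^{-wx^{\alpha+g\mu}}\right)dx=\Gamma(1-\rho)\,w^\rho$$

give eq. (13) with $c=\Gamma(1-\rho)A^\rho$. ∎

**Lemma 2.** *The function $v(y)=\Pr(Z_y(C_0)\ge1)$ satisfies $v(y)\le c_1(1+|y|)^{-\theta}$.*

*Proof.* For $y\notin C_0$, the branching property gives $v(y)=E[1-e^{-(f_M*v)(y)}]$, where $*$ denotes convolution. Let $\bar v(r)=\sup_{|y|\ge r}v(y)$, and choose $\delta\in(0,1)$ so small that $n'\equiv n(1-\delta)^{-\theta}<1$.

For $|y|\ge r>\sqrt d$, we split the convolution according to whether the displacement is shorter or longer than $\delta r$. Since $\int v=\psi(0)$,

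$$(f_M*v)(y)\le\bar v((1-\delta)r)\int f_M+\psi(0)f_M(\delta r).$$

The inequality $1-e^{-a-a'}\le a+(1-e^{-a'})$ and Lemma 1 then give

$$\bar v(r)\le n\,\bar v((1-\delta)r)+c_2r^{-\theta}.$$

Hence the finite quantity $G(r)=\sup_{r'\le r}r'^{\,\theta}\bar v(r')$ obeys $G(r)\le n'G(r)+c_2+d^{\theta/2}$. It is therefore bounded uniformly in $r$. ∎

Since clusters are finite, Lemma 2 also shows that each $N(C)$ is finite. Now fix distinct points $x_1,\ldots,x_p\in W$ and numbers $z_1,\ldots,z_p\in[0,1)$. Let $C_i$ be the cell containing $Rx_i$, and put

$$u^t(y)=1-E\prod_iz_i^{Z_y^t(C_i)} .$$

This function increases with $t$. It lies between the maximum and the sum of the single-cell functions $v_i^t(y)=1-Ez_i^{Z^t_y(C_i)}$. Lemma 2 thus gives

$$u^t(y)\le c_3\sum_i(1+|y-Rx_i|)^{-\theta}. \tag{14}$$

**Lemma 3.** *Let $y\notin\{x_1,\ldots,x_p\}$. As $R\to\infty$, $t\to\infty$, and $y'\to y$ in any manner,*

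$$R^\theta u^t(Ry')\to\frac{L(y)}{1-n},\qquad L(y)\equiv c\left(\sum_i\psi(z_i)\,|y-x_i|^{-\theta/\rho}\right)^\rho. \tag{15}$$

*Proof.* Let $u^+$ and $u^-$ be the upper and lower limits of $R^\theta u^t(Ry')$. They are finite by eq. (14). Outside the cells $C_i$, the branching property reads

$$u^t=E\left[1-e^{-f_M*\tilde u}\right],\qquad \tilde u=\int_0^t\phi(t')\,u^{t-t'}dt'.$$

By monotonicity in $t$,

$$u^{t/2}\int_0^{t/2}\phi\ \le\ \tilde u\ \le\ u^t. \tag{16}$$

Fix $\delta>0$ smaller than one third of all the distances among $y,x_1,\ldots,x_p$, and let $B_i$ be the ball of radius $\delta R$ around $Rx_i$. Write $(f_M*\tilde u)(Ry')=J+J'$, where $J$ comes from the values of $\tilde u$ in these balls and $J'$ from the rest of space. Then

$$u^t(Ry')=E\left[1-e^{-J}\right]+E\left[e^{-J}(1-e^{-J'})\right]. \tag{17}$$

Consider the first term. We have $\int_{B_i}\tilde u\to\psi(z_i)$. Indeed, the lower bound follows from eq. (16), from $u^{t/2}\ge v_i^{t/2}$, and from monotone convergence. For the upper bound, we use $\tilde u\le\sum_jv_j^\infty$ and note that, by Lemma 2, the terms with $j\ne i$ contribute $O(R^{d-\theta})$.

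Moreover, for every $M$, the ratio $f_M(r)/f_M(r')$ lies between 1 and $(r'/r)^{d+\mu}$. Consequently, uniformly in $M$,

$$J=[1+O(\delta)+o(1)]\sum_i\psi(z_i)f_M(R|y-x_i|).$$

By concavity, multiplying $J$ by a factor $\chi>0$ multiplies $1-e^{-J}$ by a factor between 1 and $\chi$. Lemma 1 therefore gives

$$R^\theta E[1-e^{-J}]=[1+O(\delta)+o(1)]\,L(y).$$

Consider next the second term. Outside the balls, $R^\theta\tilde u$ is bounded by a constant $c_4(\delta)$, according to eq. (14). For a fixed displacement $w$, the point $Ry'-w=R(y'-w/R)$ is eventually outside the balls. By eq. (16), all limit points of $R^\theta\tilde u(Ry'-w)$ lie in $[u^-,u^+]$.

Fatou's lemma, applied in both directions, shows that for fixed $M$ all limit points of $R^\theta J'$ lie between $u^-\int f_M$ and $u^+\int f_M$. For fixed $M$, both $J$ and $J'$ tend to zero, so the same is true of $R^\theta e^{-J}(1-e^{-J'})$. This variable is dominated by $c_4\int f_M$, which has a finite mean. A second application of Fatou's lemma and eq. (17) give

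$$u^+\le[1+O(\delta)]L(y)+nu^+,\qquad u^-\ge[1-O(\delta)]L(y)+nu^- .$$

Letting $\delta\to0$ yields $u^+=u^-=L(y)/(1-n)$. ∎

*Proof of Theorem 1.* The clusters form a Poisson process, so

$$E\prod_iz_i^{N(C_i)}=\exp\left[-\lambda T\int_0^1d\omega\int\nu(dy)\,u^{\omega T}(Ry)\right].$$

Suppose that no $x_i$ belongs to the closed set $F$. By eq. (14), $R^\theta u^{\omega T}(Ry)$ is at most $c_3\sum_i|y-x_i|^{-\theta}$. This bound is $\nu$-integrable, because $\theta>d$ and $\nu$ has bounded mass on unit balls. Lemma 3, dominated convergence, and eq. (5) give

$$E\prod_iz_i^{N(C_i)}\to\exp\left[-\tau\int\Big(\sum_i\psi(z_i)|y-x_i|^{-\theta/\rho}\Big)^\rho\nu(dy)\right]=E\,e^{-\sum_i\psi(z_i)X(x_i)}. \tag{18}$$

Since $F\cap W$ has zero volume, this holds for almost every $(x_1,\ldots,x_p)\in W^p$. Define

$$Y_R(z)=R^{-d}\sum_{C\subset RW}z^{N(C)},\qquad Y(z)=\int_We^{-\psi(z)X(x)}dx .$$

Integrating eq. (18) over $W^p$, we obtain $E\prod_iY_R(z_i)\to E\prod_iY(z_i)$ for all $p$ and all $z_i\in[0,1)$.

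The coefficient of $z^k$ in $Y_R$ is the fraction of cells with $k$ events. The coefficient sequence belongs to the set of nonnegative sequences with sum at most 1, which is compact in the product topology. On this set, the evaluations of the power series at $z\in[0,1)$ are continuous and separate points. By the Stone-Weierstrass theorem, the convergence of their mixed moments implies that the coefficients of $Y_R$ converge jointly in distribution to those of $Y$.

Finally, $X>0$ almost surely, so the limiting fraction of occupied cells, $1-Y(0)$, is positive. Dividing by it gives eq. (7). ∎

*Proof of Theorem 2.* The function $\beta$ is convex, and $0\le\beta(q)\le(1-q)D_0$ by Hölder's inequality. Thus the convex function $\beta(q)+\theta q$ is below $d$ near $q=0$ and above $d$ near $q=1$. It crosses $d$ at exactly one point $s$, and its slope there is positive:

$$\Delta\equiv\theta-a>0,\qquad a\equiv-\beta'(s).$$

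Let $S$ be the variable with $Ee^{-wS}=e^{-w^\rho}$, so that $S=1$ if $\rho=1$. Its moments of order less than $\rho$ are finite. By eq. (5), $\xi(Q)$ is distributed as $\nu(Q)^{1/\rho}S$, and $X(x)$ as $[\tau U(x)]^{1/\rho}S$, where

$$U(x)=\int|x-y|^{-\theta}\nu(dy).$$

We first prove the upper bound. Let $0<q<s$. Splitting the integral into dyadic shells and using the subadditivity of the $q$th power, we have, for $x\in W\setminus F$,

$$U(x)^q\le c_5+c_5\sum_{j\ge0}2^{j\theta q}\,\nu(B(x,2^{-j}))^q,$$

where $B(x,r)$ is the open ball of radius $r$. The ball $B(x,2^{-j})$ is covered by $3^d$ dyadic boxes of side $2^{-j}$ in $W^+$, namely the box of $x$ and its neighbors. Therefore,

$$\int_WU^q\,dx\le c_5+c_6\sum_j2^{j[\theta q-d+\beta(q)+o(1)]}<\infty .$$

It follows that $\int_WX^{\rho q}dx$ has a finite mean, and so is finite almost surely. Markov's inequality gives

$$\Pr(K_h>k)\le\min\left\{1,\frac{h}{(1-n)k}\right\}\le\left[\frac{h}{(1-n)k}\right]^{\rho q}.$$

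Inserting this in eq. (7), we find $P_>(k)=O(k^{-\rho q})$ for every $q<s$.

For the lower bound, fix a small $\varepsilon>0$, and call a box $Q\subset W$ of side $2^{-j}$ good if

$$2^{-j(a+\varepsilon)}\le\nu(Q)\le2^{-j(a-\varepsilon)} .$$

For small $\eta>0$, the contributions to $\sum_Q\nu(Q)^s$ of the lighter and of the heavier boxes are at most

$$2^{-j\eta(a+\varepsilon)}\sum_Q\nu(Q)^{s-\eta}\qquad\text{and}\qquad2^{j\eta(a-\varepsilon)}\sum_Q\nu(Q)^{s+\eta},$$

respectively. Both have the growth rate $\beta(s)-\eta\varepsilon+o(\eta)$, which is less than $\beta(s)$ if $\eta$ is small enough. For large $j$, the good boxes therefore carry at least half of the sum. Their number is then at least $2^{j[\beta(s)+s(a-\varepsilon)+o(1)]}$. By eq. (9), their total volume is at least $2^{-j[s\Delta+s\varepsilon+o(1)]}$.

Next, $\Pr(S<\delta)\le e\,Ee^{-S/\delta}=\exp(1-\delta^{-\rho})$. By Markov's inequality, the probability that more than half of the good boxes have $\xi(Q)<2^{-j\varepsilon}\nu(Q)^{1/\rho}$ is at most $2\exp(1-2^{j\varepsilon\rho})$. This is summable in $j$. So, almost surely, for all large $j$, at least half of the good boxes have the property that

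$$X(x)\ge\tau^{1/\rho}\left(\sqrt d\,2^{-j}\right)^{-\theta/\rho}\xi(Q)\ge c_7\,2^{j[(\Delta-\varepsilon)/\rho-\varepsilon]}\qquad\text{for all }x\in Q.$$

Let $\Phi(h)$ be the volume of $\{x\in W:X(x)\geq h\}$. Using the monotonicity of $\Phi$ and letting $\varepsilon\to0$ along a sequence, we obtain $\Phi(h)\ge h^{-\rho s-o(1)}$.

For large $k$, the law of large numbers gives $\Pr(K_h>k)\ge1/2$ whenever $h\geq2(1-n)k$. Hence $P_>(k)\ge\frac12\Phi(2(1-n)k)$, which completes the proof. ∎

Now we examine the mechanism proposed in [3] on its own, that is, hubs made by mainshocks in the absence of any fault structure. For this purpose, let the spontaneous events occur uniformly in $\mathbb R^d$, at a rate $\lambda$ per unit volume.

**Theorem 3.** *For uniform spontaneous seismicity with $\lambda$ and $T$ fixed, the connectivity distribution converges almost surely as $R\to\infty$. If $\alpha\le gd$, the limit decays faster than any power of $k$. If $\alpha>gd$, it satisfies $P_>(k)=k^{-(\gamma-1)+o(1)}$ with*

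$$\gamma=1+\frac{b-gd}{\alpha-gd}\ \ge\ 1+\frac b\alpha\ >\ 2. \tag{19}$$

*Proof.* The field $N(C)$ is a translation-covariant function of independent and identically distributed variables, namely the families of clusters started in the individual cells. By the ergodic theorem, the limit is the law of $N(C_0)$ conditioned to be positive.

Let $V$ be the sum of the points of a Poisson process with finite intensity measure $\Pi$ on $(0,\infty)$, and put $\Lambda_p=\int y^p\,\Pi(dy)$. We claim that, for $p>1$ and $\varepsilon>0$,

$$EV^p\le(1+\varepsilon)\Lambda_p+c_8\Lambda_1^p, \tag{20}$$

where $c_8$ depends only on $p$ and $\varepsilon$. By truncation, we may assume that $\Pi$ has bounded support. Mecke's formula [19] gives

$$EV^p=\int y\,E(V+y)^{p-1}\,\Pi(dy)\le(1+\eta)\Lambda_p+c_9\Lambda_1EV^{p-1}$$

for any $\eta>0$, with $c_9$ depending on $\eta$ and $p$. By Young's inequality, the last term is at most $\eta EV^p+c_{10}\Lambda_1^p$. Taking $\eta$ small proves the claim.

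Let $I_i$ be the integral over $y$ of the $p$th moment of the number of events in $C_0$ from generations $0,\ldots,i$ of a cluster started at $y$. Thus $I_0=1$. Given the mark $M$ of the first event, the contribution of its descendants is a Poisson sum, to which eq. (20) applies. For generations up to $i+1$, we have

$$E\int\Lambda_p\,dy=nI_i,\qquad \int\Lambda_1^p\,dy\le\frac{\|f_M\|_p^p}{(1-n)^p}=c_{11}M^{p(\alpha-gd)+gd},$$

the second relation following from Young's inequality for convolutions. The last expression has a finite mean if

$$p(\alpha-gd)<b-gd. \tag{21}$$

The first event itself is included by means of $(1_{C_0}(y)+V)^p\le(1+\varepsilon)V^p+c_{12}1_{C_0}(y)$. Under condition (21), therefore,

$$I_{i+1}\le(1+\varepsilon)^2nI_i+c_{13}.$$

For small $\varepsilon$ the $I_i$ are bounded, and so $\int E[Z_y(C_0)^p]\,dy<\infty$. Applying eq. (20) to the complete clusters started in $[0,T]$, we obtain $E[N(C_0)^p]<\infty$. If $\alpha\le gd$, condition (21) holds for all $p>1$, which proves the first assertion. If $\alpha>gd$, Markov's inequality gives the required upper bound on the tail.

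For the lower bound, let $\alpha>gd$. Consider a spontaneous event before time $T/2$, with mark in $[x,2x]$, at a distance at most $x^g$ from the origin. For large $x$, such an event exists with probability at least $c_{14}x^{gd-b}$. By eq. (2), the number of its direct aftershocks in $C_0$ before time $T$ is Poisson with mean at least $c_{15}x^{\alpha-gd}$. Choosing $x$ so that this bound equals $2k$ gives

$$\Pr(N(C_0)>k)\ge c_{16}\,k^{-(b-gd)/(\alpha-gd)} .\qquad ∎$$

For $g=0$, eq. (19) reduces to the exponent $1+b/\alpha$ of the number of direct aftershocks [8,10]. For $g>0$, a larger mainshock spreads its aftershocks over more cells, which raises the exponent and can remove the power law altogether. *Within the subcritical ETAS model, mainshock hubs alone can give exponents above 2, such as the Japanese ones, but never the Californian ones.*

Finally, we return to the faults and discuss time evolution. By Theorem 2, $\gamma$ is constant in time. On the other hand, eqs. (6) and (7) and the law of large numbers for $K_h$ show that typical connectivities grow as $\tau^{1/\rho}$ for large $\tau$, whatever the fault system.

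For a flat fault, the evolution can be followed exactly at all times. If eq. (1) is normalized as a density on $k\ge0$, its tail is

$$P_>(k)\sim(k_0/k)^{\gamma-1}, \tag{22}$$

and we take eq. (22) as the definition of $k_0$. Let $\nu$ be Lebesgue measure on a $D$-dimensional plane through the center of $W$, parallel to $D$ of the axes, with $0\le D<d$. Put

$$d'=d-D,\qquad\sigma=\frac{d'}{\theta-D},\qquad\kappa=\int_{\mathbb R^D}(1+|w|^2)^{-\theta/2}dw,$$

with $\kappa=1$ for $D=0$. Let $\Omega$ be the volume of the unit ball in $\mathbb R^{d'}$, and define

$$H(t)=\int_{t^{-\sigma/d'}[-1/2,\,1/2]^{d'}}\left(1-e^{-|x|^{-d'/\sigma}}\right)dx. \tag{23}$$

**Theorem 4.** *For a flat fault in regime I or II, the distribution (7) satisfies eq. (22) with $\gamma=1+\sigma$ and*

$$k_0(\tau)=\frac1{(1-n)\psi(0)}\left[\frac{\Omega}{H(\kappa\psi(0)\tau)}\right]^{1/\sigma}. \tag{24}$$

*This function is strictly increasing. It tends to $\Gamma(1-\sigma)^{-1/\sigma}/[(1-n)\psi(0)]$ as $\tau\to0$, and it is asymptotic to $\Omega^{1/\sigma}\kappa\tau/(1-n)$ as $\tau\to\infty$.*

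*Proof.* Integration along the fault gives $X(x)=\kappa\tau|x_\perp|^{-d'/\sigma}$, where $x_\perp$ is the displacement from the fault. A change of scale in $x_\perp$ gives

$$\int_W(1-e^{-wX})\,dx=(\kappa\tau w)^\sigma H(\kappa\tau w).$$

Equation (7) therefore takes the closed form

$$1-\sum_kP(k)z^k=\left[\frac{\psi(z)}{\psi(0)}\right]^\sigma\frac{H(\kappa\tau\psi(z))}{H(\kappa\tau\psi(0))}. \tag{25}$$

The domain in eq. (23) shrinks as $t$ grows, so $H$ is strictly decreasing. Also, $H(0+)=\Omega\,\Gamma(1-\sigma)$, and $H(t)\sim t^{-\sigma}$ as $t\to\infty$.

As $z\to1$, we have $\psi(z)\sim(1-z)/(1-n)$. Dividing eq. (25) by $1-z$, we obtain

$$\sum_{k\geq0}P_>(k)z^k\sim\Gamma(1-\sigma)\,k_0^\sigma\,(1-z)^{\sigma-1},$$

with $k_0$ given by eq. (24). The sequence $P_>(k)$ is monotone, so Karamata's Tauberian theorem for power series [20] gives eq. (22). The monotonicity and the two limits of $k_0$ follow from the properties of $H$. ∎

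Thus the model reproduces both observations on time evolution made in [3], a constant exponent and a monotonically increasing $k_0$. It also yields a relation that can be tested. For a flat fault of codimension one, $\gamma-1$ is the reciprocal of the exponent $\theta-D$ with which seismicity decays away from the fault. A power-law decay of this kind has been measured within a few kilometers of Californian faults [21], and a test would require it on scales larger than a cell.

In conclusion, we have derived the scale-free nature of the earthquake network from the ETAS model. We have obtained the limiting connectivity distribution (7), the exponent (9)-(12) in the presence of faults, the exponent (19) in their absence, and the time-dependent scale (24). The exponents refer to the cumulative distribution, with the large-size limit taken before $k\to\infty$. The limiting distribution is a power law in its tail, but we do not claim that it has the exact form (1). The limiting exponent is independent of the cell size, so the drift of fitted exponents with cell size [3-5] is not derived here. It would be of interest to determine whether that drift is a finite-size effect or reflects a scale dependence of the dimensions of real fault systems.
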